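# The minimax rate of stochastic optimization under distributional drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutler, Drusvyatskiy and Harchaoui showed that proximal SGD tracks the minimizer of a drifting $\mu$-strongly convex objective with squared error $\kappa^2\Delta^2+(\Delta\sigma^2/\mu^2)^{2/3}$. Here $\kappa$ is the condition number, $\Delta$ the minimizer drift and $\sigma^2$ the noise variance. Their function-value guarantee is $\mu$ times this quantity, under the stronger hypothesis that the gradient drift is $V=\mu\Delta$. We show that the dimension-free minimax squared error is
$$\kappa\Delta^2\min\Big\{\kappa,\Big(\frac{V}{\mu\Delta}\Big)^{2/3}\Big\}+\Big(\frac{\Delta\sigma^2}{\mu^2}\Big)^{2/3}$$
up to absolute constants, for every $V\in[\mu\Delta,\infty]$. In particular, a momentum method improves the drift term of their function-value theorem by a factor $\kappa$, and its initial phase by a factor $\sqrt\kappa$, under weaker assumptions. The lower bound holds for all randomized algorithms. We also determine the minimax rate for decision-dependent problems throughout the contractive regime.

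## 1. Setting and previous results

We use the model of Cutler, Drusvyatskiy and Harchaoui [CDH]. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants, and $c,C$ denote positive absolute constants.

Fix $0\le\gamma<\mu\le L$, and put $\bar\mu=\mu-\gamma$ and $\kappa=L/\mu$. Let $r$ be a proper closed convex function on $\mathbb R^d$. For each time $t$ and decision $x$, let $f_{t,x}:\mathbb R^d\to\mathbb R$ be $\mu$-strongly convex and $L$-smooth, with
$$\sup_u\|\nabla f_{t,x}(u)-\nabla f_{t,x'}(u)\|\le\gamma\|x-x'\|.$$
There is a unique *equilibrium* $\bar x_t$, meaning a point that minimizes $\psi_t:=f_{t,\bar x_t}+r$ [CDH, §5.1]. Write
$$F_t(x)=\nabla f_{t,x}(x),\qquad \operatorname{gap}_t(x)=\psi_t(x)-\psi_t(\bar x_t).$$
The case $\gamma=0$ is ordinary time-varying optimization.

In round $t$ the algorithm queries one point $y_t$ and receives $g_t=F_t(y_t)+\xi_t$. Past objectives cannot be queried. The estimate $x_t$ may use $g_0,\dots,g_{t-1}$.

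The objectives may be random. There is a filtration such that $\bar x_t$ and the state of the algorithm are $\mathcal F_t$-measurable, $\xi_t$ is $\mathcal F_{t+1}$-measurable, and $\mathbb E[\xi_t\mid\mathcal F_t]=0$.

The two drift measures of [CDH] are
$$\Delta_t=\|\bar x_{t+1}-\bar x_t\|,\qquad V_t=\sup_{x,u}\|\nabla f_{t+1,x}(u)-\nabla f_{t,x}(u)\|.$$
We assume
$$\mathbb E\Delta_t^2\le\Delta^2,\qquad \mathbb EV_t^2\le V^2,\qquad \mathbb E\|\xi_t\|^2\le\sigma^2. \tag{1}$$
Since $F_t+\partial r$ is $\bar\mu$-strongly monotone, $\bar\mu\Delta_t\le V_t$. We therefore take $0<\bar\mu\Delta\le V\le\infty$.

### Best known bounds

The main theorems of [CDH] concern proximal SGD with step decay.

* **Distance.** With no bound on $V_t$, the expected squared distance reaches order
$$\mathcal E_{\rm old}=\frac{L^2\Delta^2}{\bar\mu^2}+\Big(\frac{\Delta\sigma^2}{\bar\mu^2}\Big)^{2/3} \tag{2}$$
in time of order $\frac L{\bar\mu}\log^+\frac{\|x_0-\bar x_0\|^2}{\mathcal E_{\rm old}}+\frac{\sigma^2}{\bar\mu^2\mathcal E_{\rm old}}$.

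* **Value.** Suppose that $\hat\mu:=\mu-2\gamma>0$ and that the noise is uncorrelated with future equilibria. Then the expected gap reaches order
$$\mathcal G_{\rm old}=\frac{L^2V^2}{\hat\mu^3}+\frac{(V\sigma^2)^{2/3}}{\hat\mu} \tag{3}$$
in time of order $\frac L{\hat\mu}\log^+\frac{\operatorname{gap}_0(x_0)}{\mathcal G_{\rm old}}+\frac{\sigma^2}{\hat\mu\mathcal G_{\rm old}}$.

Both have high-probability versions under light tails. To my knowledge, (2) and (3) remain the best guarantees in this model. The closest other work is as follows.

* For $\sigma=\gamma=0$ and $V=\infty$, Madden, Becker and Dall'Anese [MBD] bound the asymptotic distance of online gradient descent by $\frac{\kappa+1}2\Delta$. They prove a lower bound $\frac{\sqrt\kappa-1}2\Delta$ for linear-span methods. They attain $O(\sqrt\kappa\Delta)$ by repeatedly querying a *past* objective, which the present oracle does not allow.
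* Khodadadian [Kh] proves optimality of the $2/3$-power noise term, in cumulative form, in scalar Gaussian models. This is a classical nonparametric rate.
* Tyurin et al. [TPKO, Table 61] go below that term under an additional smoothness assumption on the drift.
* Sahu, Hogan and Wells [SHW] study heavy-ball and Nesterov momentum under minimizer drift, and find penalties relative to SGD.
* Kamijima, Marumo and Takeda [KMT] accelerate deterministic, non-strongly-convex tracking on compact domains under function-value drift.
* For static decision-dependent problems, Drusvyatskiy and Xiao [DX] obtain acceleration when $\gamma/\mu\lesssim\kappa^{-1/4}$.

## 2. New results

For $\ell\ge1$ define
$$\lambda=\min\Big\{L,\ \max\Big\{\mu,\Big(\frac{\bar\mu V^2}{\Delta^2}\Big)^{1/3}\Big\}\Big\},\qquad 
\mathcal E_\ell=\frac{\lambda L\Delta^2}{\bar\mu^2}+\Big(\frac{\ell\Delta\sigma^2}{\bar\mu^2}\Big)^{2/3}. \tag{4}$$
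The parameter $\ell$ sets the confidence level. For bounds in expectation, take $\ell=1$.

**Algorithm.** Start from $x_0=w_0\in\operatorname{dom}r$. Given steps $0<\eta_t\le\eta_0:=1/(2\sqrt{\lambda L})$, put $a_t=\lambda\eta_t\le\frac12$ and iterate
$$\begin{aligned}
y_t&=(1-a_t)x_t+a_tw_t, & z_t&=\operatorname{prox}_{\eta_tr}(w_t-\eta_tg_t),\\
x_{t+1}&=(1-a_t)x_t+a_tz_t,\qquad & w_{t+1}&=(1-a_t)z_t+a_tx_t.
\end{aligned} \tag{5}$$
Each round uses one stochastic gradient and one proximal step. The method is a variant of the accelerated schemes in [AT, GL], with damping set by $\lambda$ rather than $\mu$. Let
$$\operatorname{err}_t=\max\big\{\|x_t-\bar x_t\|^2,\ \operatorname{gap}_t(x_t)/\lambda\big\}.$$
Call the noise *light-tailed* if $\mathbb E[\exp(\|\xi_t\|^2/\sigma^2)\mid\mathcal F_t]\le e$. For $\sigma=0$ this means $\xi_t=0$.

**Theorem 1 (upper bound).** Assume (1) and $\bar\mu V^2\le L^3\Delta^2$. Fix $\ell\ge1$ and a constant $R\ge\operatorname{err}_0$. With the schedule of §3.2, there is a time
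$$T_*\lesssim1+\frac{\sqrt{\lambda L}}{\bar\mu}\log^+\frac R{\mathcal E_\ell}+\frac{\ell\sigma^2}{\bar\mu^2\mathcal E_\ell}$$
such that the following hold for every $T\ge T_*$.

(a) $\mathbb E\operatorname{err}_T\lesssim\mathcal E_\ell$.

(b) If the noise is light-tailed and $\Delta_t\le\Delta$, $V_t\le V$ almost surely, then $\operatorname{err}_T\lesssim\mathcal E_\ell$ with probability at least $1-e^{-\ell}$.

(c) If the noise is light-tailed, $\mathbb Ee^{\Delta_t^2/\Delta^2}\le e$ and $\mathbb Ee^{V_t^2/V^2}\le e$, then for each $\delta\in(0,1)$ we have $\operatorname{err}_T\lesssim\mathcal E_\ell\log(e/\delta)$ with probability at least $1-\delta$.

**Theorem 2 (lower bound).** Fix any $0\le\gamma<\mu\le L$, $0<\bar\mu\Delta\le V\le\infty$, $\sigma\ge0$, $\ell\ge1$ and $T\ge C\sqrt{\mathcal E_\ell}/\Delta$. There is a dimension $d$ in which every randomized algorithm has an instance with
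$$\mathbb P\big(\|x_T-\bar x_T\|^2\ge c\,\mathcal E_\ell\big)\ge\tfrac14e^{-\ell}.$$
The instance has deterministic objectives, $r=0$, $\bar x_0=0$, $\Delta_t\le\Delta$, $V_t\le V$, and light-tailed noise.

If $\bar\mu V^2>L^3\Delta^2$, then $\lambda=L$ and $\mathcal E_1$ equals (2). Hence **$\mathcal E_1$ is the dimension-free minimax mean squared tracking error for all parameter values**, up to absolute constants. The consequences are as follows.

1. **The value theorem.** Under the hypotheses of (3), take $\Delta=V/\bar\mu$, so that $\lambda=\mu$. Theorem 1 gives expected gap of order
$$\frac{\mu^2LV^2}{\bar\mu^4}+\frac{\mu(V\sigma^2)^{2/3}}{\bar\mu^2}. \tag{6}$$
Up to constants, the first term is smaller than in (3) by at least a factor $\kappa$, and the second is no larger. The bound holds for all $\gamma<\mu$ rather than $\gamma<\mu/2$. It needs no uncorrelatedness between the noise and future equilibria. It is optimal by Theorem 2, because $\operatorname{gap}_t(x)\ge\frac\mu2\|x-\bar x_t\|^2$.

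2. **The distance theorem.** The factor $L^2$ in (2) becomes $\lambda L$. For $\gamma=0$ the drift term is:

| Gradient drift | [CDH] | Minimax |
|---|---|---|
| $V=\mu\Delta$ | $\kappa^2\Delta^2$ | $\kappa\Delta^2$ |
| $V=L\Delta$ (includes all translations of a fixed objective) | $\kappa^2\Delta^2$ | $\kappa^{5/3}\Delta^2$ |
| $V\ge\kappa^{3/2}\mu\Delta$ | $\kappa^2\Delta^2$ | $\kappa^2\Delta^2$ |

3. **Static decision-dependent problems.** Without drift, any $\Delta>0$ and $V=\bar\mu\Delta$ are admissible. This gives mean squared error $\varepsilon$ in $O\big(1+\frac{\sqrt{\mu L}}{\bar\mu}\log^+\frac R\varepsilon+\frac{\sigma^2}{\bar\mu^2\varepsilon}\big)$ rounds for $\varepsilon\le R/2$. So acceleration holds for every $\gamma<\mu$.

At one endpoint we obtain the exact constant.

**Theorem 3.** Let $\sigma=0$, $V=\infty$, $\Delta_t\le\Delta$, and let $\bar x_0$ be known. Put $q=1-\frac{2\bar\mu}{L+\mu}$. The supremum over dimensions of the minimax value of $\mathbb E\|x_T-\bar x_T\|^2$ is exactly $\big(\frac{1-q^T}{1-q}\Delta\big)^2$. Proximal gradient descent with step $2/(L+\mu)$ attains it.

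For $\gamma=0$ the limiting distance is $\frac{\kappa+1}2\Delta$. This closes the gap between the two bounds of [MBD] when only current gradients are available.

**Scope.** Like [CDH], we assume that the problem parameters are known. Theorem 1 uses a fixed regularizer, as (3) does; (2) also permits a varying one. We do not claim that $T_*$ is optimal, nor that the gap bound $\lambda\mathcal E_1$ is optimal when $\lambda\gg\mu$.

## 3. Proof of Theorem 1

### 3.1 A potential built from past objectives

The usual accelerated potential contains the current objective. We replace it with an exponential average of past objectives. Gradient drift then multiplies only the velocity of the method, where the damping absorbs it.

On $\operatorname{dom}r$, which contains all iterates, define
$$h_t=\operatorname{gap}_t-\tfrac\mu2\|\cdot-\bar x_t\|^2,\qquad H_0=h_0,\qquad H_{t+1}=(1-a_t)H_t+a_th_t.$$
By strong convexity, $h_t\ge0$ and $h_t(\bar x_t)=0$. Hence $H_t\ge0$.

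The regularizer cancels in $h_{t+1}-h_t$. What remains has gradient
$$\nabla f_{t+1,\bar x_{t+1}}-\nabla f_{t,\bar x_t}+\mu(\bar x_{t+1}-\bar x_t),$$
so it is Lipschitz with constant $W_t:=V_t+2\mu\Delta_t$. Set
$$s_0=0,\qquad s_{t+1}=(1-a_t)s_t+W_t/\lambda.$$
Since $H_{t+1}-h_{t+1}=(1-a_t)(H_t-h_t)+(h_t-h_{t+1})$, the function $H_t-h_t$ is $\lambda s_t$-Lipschitz. Define
$$\Phi_t=\tfrac2\lambda H_t(x_t)+\|x_t-\bar x_t\|^2+\|w_t-\bar x_t\|^2+3s_t^2.$$
Because $(h_t-H_t)(\bar x_t)\le0$, we have $h_t(x_t)\le H_t(x_t)+\lambda s_t\|x_t-\bar x_t\|$. Together with $\mu\le\lambda$, this gives
$$\operatorname{err}_t\le\Phi_t,\qquad\text{and directly}\qquad\Phi_0\le4\operatorname{err}_0. \tag{7}$$

**Lemma 4.** Put $\rho_t=\bar\mu\eta_t/24$ and $D_t^2=\Delta_t^2+\bar\mu V_t^2/\lambda^3$. On every sample path,
$$\Phi_{t+1}\le(1-\rho_t)\Phi_t+N_t+3D_t^2/\rho_t,$$
where
$$N_t=-2(1+2\rho_t)\eta_t\langle\xi_t,w_t-\bar x_t\rangle-\rho_t\|w_t-\bar x_t\|^2+5\eta_t^2\|\xi_t\|^2.$$

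*Proof.* Drop the index $t$, write $+$ for $t+1$, and translate so that $\bar x_t=0$. Put
$$\epsilon=\bar\mu\eta,\qquad K=a(1-a)\|x-z\|^2,\qquad Z=-2\eta\langle\xi,w\rangle+4\eta^2\|\xi\|^2.$$
Note that $\epsilon\le\mu\eta\le a\le\frac12$.

*Step 1: the current objective.* Write $h=\phi+r$, where $\phi$ is convex and $L$-smooth. Then $g=\nabla\phi(y)+b+\xi$ with $\|b-\mu y\|\le\gamma\|y\|$. Let
$$l(u)=\phi(y)+\langle\nabla\phi(y),u-y\rangle+r(u)\le h(u).$$
Since $x_+-y=a(z-w)$, smoothness of $\phi$ and convexity of $l$ give
$$h(x_+)\le(1-a)h(x)+a\,l(z)+\tfrac{La^2}2\|z-w\|^2.$$
The proximal step gives $(w-z)/\eta-b-\xi\in\partial l(z)$. As $l(0)\le0$,
$$2\eta\,l(z)\le\|w\|^2-\|z\|^2-\|z-w\|^2-2\eta\langle b+\xi,z\rangle.$$
We use three elementary estimates:
$$\begin{aligned}
-2\langle b,z\rangle&\le-2\mu\langle y,z\rangle+\gamma(\|y\|^2+\|z\|^2)\le\mu\|y-z\|^2-\bar\mu\|z\|^2,\\
\mu\eta\|y-z\|^2&\le a\big[(1-a)\|x-z\|^2+a\|w-z\|^2\big]\le K+\tfrac14\|z-w\|^2,\\
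-2\eta\langle\xi,z\rangle&\le Z+\tfrac14\|z-w\|^2.
\end{aligned}$$
Since $La^2/\lambda\le\frac14$, they yield
$$\tfrac2\lambda\big[h(x_+)-(1-a)h(x)\big]\le\|w\|^2-(1+\epsilon)\|z\|^2-\tfrac14\|z-w\|^2+K+Z. \tag{8}$$

*Step 2: the averaged objective.* We have the identity
$$H_+(x_+)-(1-a)H(x)=h(x_+)-(1-a)h(x)+(1-a)\big[(H-h)(x_+)-(H-h)(x)\big].$$
Since $\|x_+-x\|=a\|z-x\|$, the last term multiplied by $2/\lambda$ is at most
$$2a(1-a)s\|x-z\|\le\tfrac12K+2as^2.$$
The second line of (5) gives $\|x_+\|^2+\|w_+\|^2=\|x\|^2+\|z\|^2-2K$. Define
$$\widetilde\Phi=\tfrac2\lambda H_+(x_+)+\|x_+\|^2+\|w_+\|^2+3(1-a)s^2.$$
Combining these facts with (8),
$$\widetilde\Phi\le(1-a)\tfrac2\lambda H(x)+\|x\|^2+\|w\|^2+(3-a)s^2+Z-\Big[\epsilon\|z\|^2+\tfrac14\|z-w\|^2+\tfrac12K\Big].$$
The bracket is at least $\epsilon\big(\|z\|^2+\frac14\|w-z\|^2+\frac14\|x-z\|^2\big)$. By the inequality $\|u\|^2\le3\|z\|^2+\frac32\|u-z\|^2$, this is at least $\frac\epsilon6(\|x\|^2+\|w\|^2)$. Thus
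$$\widetilde\Phi\le(1-\epsilon/6)\Phi_t+Z. \tag{9}$$

*Step 3: moving the equilibrium.* Convexity gives $s_+^2\le(1-a)s^2+W_t^2/(a\lambda^2)$. By Young's inequality,
$$\Phi_{t+1}\le(1+\tfrac\epsilon{12})\widetilde\Phi+2(1+\tfrac{12}\epsilon)\Delta_t^2+\frac{3W_t^2}{a\lambda^2}.$$
Now $1/a=\bar\mu/(\lambda\epsilon)$ and $W_t^2\le2V_t^2+8\mu^2\Delta_t^2$. So the last two terms total at most $49D_t^2/\epsilon\le3D_t^2/\rho$. With (9),
$$\Phi_{t+1}\le(1-2\rho)\Phi_t+(1+2\rho)Z+3D_t^2/\rho.$$
Finally use $\Phi_t\ge\|w\|^2$ and $4(1+2\rho)\le5$. ∎

### 3.2 The schedule

Following the step-decay idea of [GL, CDH], put
$$\eta_*=\min\Big\{\eta_0,\Big(\frac{\Delta^2}{\bar\mu\ell\sigma^2}\Big)^{1/3}\Big\},\qquad T_0=\Big\lceil\rho_0^{-1}\log^+\frac R{\mathcal E_\ell}\Big\rceil.$$
Use $\eta_t=\eta_0$ for $t\le T_0$. For $t\ge T_0$ use
$$\eta_{t+1}=\max\{\eta_*,(1-\rho_t/2)\eta_t\}.$$
Direct substitution shows that
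$$\frac{\ell\eta_*\sigma^2}{\bar\mu}\le\Big(\frac\Delta{\bar\mu\eta_*}\Big)^2\asymp\mathcal E_\ell, \tag{10}$$
with equality on the left when $\eta_*<\eta_0$.

During the decay, $1/\eta_t$ increases by at least $\bar\mu/48$ per round until the floor is reached. Hence $\eta_t=\eta_*$ for all
$$t\ge T_*:=T_0+\big\lceil48\bar\mu^{-1}(\eta_*^{-1}-\eta_0^{-1})\big\rceil.$$
By (10), $T_*$ has the size stated in Theorem 1.

Fix $T\ge T_*$. Let $\Gamma_t=\prod_{t<i<T}(1-\rho_i)$ and $\Gamma'_t=\prod_{t<i<T}(1-\rho_i/2)$. All sums below run over $0\le t<T$. Telescoping gives $\sum\rho_t\Gamma_t\le1$ and $\sum\rho_t\Gamma_t'\le2$.

We also have $\Gamma_t\le(\Gamma_t')^2$, and the schedule gives $\Gamma_t'\eta_t\le2\Gamma'_t\eta_{t+1}\le2\eta_*$. Therefore
$$\Gamma_t\eta_t\le2\eta_*\Gamma_t'\le2\eta_*,\qquad\sum\Gamma_t\eta_t^2\le96\eta_*/\bar\mu. \tag{11}$$
Unroll Lemma 4, and use (7), (10) and $\rho_t\ge\bar\mu\eta_*/24$. This gives
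$$\operatorname{err}_T\le4\mathcal E_\ell+\sum\Gamma_tN_t+C\mathcal E_\ell\,Y,\qquad Y:=\sum\rho_t\Gamma_t\frac{D_t^2}{2\Delta^2}. \tag{12}$$
The hypothesis of Theorem 1 implies $\lambda^3\ge\bar\mu V^2/\Delta^2$. Consequently
$$\frac{D_t^2}{2\Delta^2}\le\frac12\Big(\frac{\Delta_t^2}{\Delta^2}+\frac{V_t^2}{V^2}\Big). \tag{13}$$

**Part (a).** Lemma 4 shows by induction that $\mathbb E\Phi_t<\infty$. So the linear term of $N_t$ has mean zero, and $\mathbb EN_t\le5\eta_t^2\sigma^2$. By (13), $\mathbb EY\le1$. Now (10)–(12) prove (a).

**Parts (b) and (c).** We use a moment generating function argument in the spirit of [HLPR]. If $\sigma=0$ then $N_t\le0$, so assume $\sigma>0$.

Light-tailed noise satisfies $\mathbb E[e^{\langle\xi_t,v\rangle}\mid\mathcal F_t]\le e^{\sigma^2\|v\|^2}$ for $\mathcal F_t$-measurable $v$. For $\sigma\|v\|\le1$, this follows from $e^u\le u+e^{u^2}$ and Jensen's inequality. Otherwise it follows from $\langle\xi,v\rangle\le\frac{\sigma^2\|v\|^2}2+\frac{\|\xi\|^2}{2\sigma^2}$.

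Suppose $0\le18\tau\sigma^2\eta_t^2\le\rho_t$. The Cauchy–Schwarz and Jensen inequalities give
$$\mathbb E[e^{\tau N_t}\mid\mathcal F_t]\le\exp\Big((18\tau^2\sigma^2\eta_t^2-\tau\rho_t)\|w_t-\bar x_t\|^2+5\tau\eta_t^2\sigma^2\Big)\le e^{5\tau\eta_t^2\sigma^2}.$$
By (11), we may take $\tau=\tau_*\Gamma_t$ with $\tau_*=\bar\mu/(864\sigma^2\eta_*)$. Iterated conditioning and Markov's inequality show that, with probability at least $1-\delta$,
$$\sum\Gamma_tN_t\le\big(480+864\log\tfrac1\delta\big)\frac{\eta_*\sigma^2}{\bar\mu}\lesssim\mathcal E_\ell\,\frac{\log(e/\delta)}\ell.$$
In (b) we have $Y\le1$, and we take $\delta=e^{-\ell}$.

In (c), convexity and (13) give $\mathbb Ee^Y\le e$. Hence $Y\le\log(e/\delta)$ with probability at least $1-\delta$. A union bound in (12), with $\delta/2$ for each event, completes the proof. ∎

## 4. Tools for the lower bounds

From now on $r=0$.

### 4.1 Realizing a gradient field in the model

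**Lemma 5.** Let each $G_t$ be $\bar\mu$-strongly convex and $(L+\gamma)$-smooth. There is a family $f_{t,x}$ as in §1 with $F_t=\nabla G_t$ and $V_t\le\sup_x\|\nabla G_{t+1}(x)-\nabla G_t(x)\|$.

*Proof.* The gradient field $B_t(x)=\nabla G_t(x)-\frac{L+\mu}2x$ is $(\frac{L-\mu}2+\gamma)$-Lipschitz. Let $\beta=\frac{L-\mu}{L-\mu+2\gamma}$, with $\beta=1$ if the denominator vanishes. Define $f_{t,x}$ by
$$\nabla f_{t,x}(u)=\tfrac{L+\mu}2u+\beta B_t(u)+(1-\beta)B_t(x).$$
The second term is $\frac{L-\mu}2$-Lipschitz in $u$, and the third is $\gamma$-Lipschitz in $x$. All claims follow. ∎

### 4.2 Chains are hard for all randomized algorithms

Write $x\in(\mathbb R^N)^m$ in blocks $x^1,\dots,x^m$. Matrices of size $m\times m$ act on the block index. Fix a unit vector $\nu\in\mathbb R^N$, and write $\theta\otimes\nu=(\theta_j\nu)_{j\le m}$ for $\theta\in\mathbb R^m$. For a subspace $W\subseteq\mathbb R^N$, let
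$$K(p,W)=\{x:\ x^j\in W\text{ for all }j>p\}.$$

A *chain of length $n$* is a noiseless instance $F_0,\dots,F_n$ on $(\mathbb R^N)^m$, defined for every $N$, together with integers $0\le p_0\le\dots\le p_n<m$. We require $\bar x_0=0$ and $\bar x_n=\theta\otimes\nu$. We also require, for every $W$,
$$F_0(K(0,W))\subseteq K(0,W),\qquad F_t(K(p_t,W))\subseteq K(p_{t+1},W)\quad(t<n). \tag{14}$$
Its *hidden mass* is $\mathsf M=\sum_{j>p_n}\theta_j^2$.

The next lemma is in the spirit of the reduction to block Krylov methods in [CdDLLN]. It permits nonlinear, time-varying fields and unbounded queries.

**Lemma 6.** Let $T\ge n$ and $N\ge4m(T+1)$. Hold a chain at $F_0$ through round $T-n$, continue with $F_1,\dots,F_n$, and then freeze it. Rotate the instance by a Haar-distributed orthogonal map $U$. Every randomized algorithm satisfies
$$\mathbb E\|x_T-\bar x_T\|^2\ge\Big(1-\frac{m(T+1)}N\Big)\mathsf M,\qquad\mathbb P\big(\|x_T-\bar x_T\|^2\ge\mathsf M/2\big)\ge\tfrac12.$$
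In particular, each inequality holds for some fixed $U$.

*Proof.* Reindex the delayed chain by $t=0,\dots,T$, with $p_t=0$ for $t<T-n$. The second inclusion in (14) then holds for all $t<T$. The oracle is $y\mapsto UF_t(U^\top y)$. Condition on the algorithm's random seed, and put $y_T=x_T$.

We construct independent standard Gaussian vectors $Z_0,\dots,Z_T\in(\mathbb R^N)^m$. Let $W_t$ be the span of all blocks of $Z_0,\dots,Z_{t-1}$, and let $K_t=K(p_t,W_t)$. Let $\mathcal H_t$ be the $\sigma$-field generated by $Z_0,\dots,Z_{t-1}$ and $U|_{K_t}$. We maintain two properties, both true at $t=0$:

* $y_t$ is $\mathcal H_t$-measurable.
* Given $\mathcal H_t$, the map $U$ is uniform among orthogonal maps with the given restriction to $K_t$.

Choose an $\mathcal H_t$-measurable unit vector $v\perp UK_t$ with $y_t\in UK_t+\mathbb Rv$. Given $\mathcal H_t$, the vector $U^\top v$ is uniform on the unit sphere of $K_t^\perp$. Multiply it by an independent $\chi$-distributed length with $\dim K_t^\perp$ degrees of freedom, and add an independent standard Gaussian vector of $K_t$. Call the result $Z_t$. It is standard Gaussian and independent of $\mathcal H_t$, and
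$$U^\top y_t\in K_t+\mathbb RZ_t\subseteq K(p_t,W_{t+1}). \tag{15}$$

Conditioning on $Z_t$ fixes $U$ on $K_t+\mathbb RZ_t$ and leaves it uniform otherwise. The larger subspace $K_{t+1}$ is then determined, so revealing $U|_{K_{t+1}}$ preserves the second property. By (14) and (15), both $U^\top y_t$ and $F_t(U^\top y_t)$ lie in $K_{t+1}$. The oracle's answer, and hence $y_{t+1}$, is therefore $\mathcal H_{t+1}$-measurable. This completes the induction.

Applying (15) at $t=T$ gives
$$\|x_T-U(\theta\otimes\nu)\|^2\ge\mathsf M\big(1-\|P_{W_{T+1}}\nu\|^2\big),$$
where $P$ denotes orthogonal projection. The subspace $W_{T+1}$ has a rotation-invariant law and dimension at most $m(T+1)$. So $\mathbb E\|P_{W_{T+1}}\nu\|^2\le m(T+1)/N$. Take expectations for the first claim, and use Markov's inequality for the second. ∎

### 4.3 Localizing a quadratic

Changing the Hessian of a quadratic causes infinite gradient drift. The next lemma avoids this without losing curvature.

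**Lemma 7.** For each symmetric $Q$ with $\|Q\|\le1$ and each $\rho>0$, in any dimension, there is a function $P_{Q,\rho}$ with these properties:

1. $P_{Q,\rho}$ is $C$-smooth, and $P_{Q,\rho}(x)-\frac12\langle x,Qx\rangle$ is convex.
2. $\nabla P_{Q,\rho}(x)\in\operatorname{span}\{x,Qx\}$ for all $x$, and $\nabla P_{Q,\rho}(x)=Qx$ for $\|x\|\le\rho$.
3. $\sup_x\|\nabla P_{Q,\rho}(x)-\nabla P_{Q',\rho}(x)\|\le C\rho\|Q-Q'\|$.

*Proof.* Fix a smooth $\zeta$ equal to $1$ on $(-\infty,4]$ and to $0$ on $[9,\infty)$. Set
$$P_{Q,1}(x)=\tfrac12\zeta(\|x\|^2)\langle x,Qx\rangle+C_1(\|x\|-1)_+^2,\qquad P_{Q,\rho}(x)=\rho^2P_{Q,1}(x/\rho).$$
The first term of $P_{Q,1}$ is linear in $Q$ and supported in $\|x\|\le3$. Its gradient and Hessian have norm at most $C_0\|Q\|$ for an absolute constant $C_0$. It equals $\frac12\langle x,Qx\rangle$ on $\|x\|\le2$.

The second term is convex and $2C_1$-smooth, and its Hessian is at least $C_1I$ on $\|x\|\ge2$. Taking $C_1=C_0+1$ proves all three properties. ∎

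## 5. Proof of Theorem 2

We use three families of instances.

### 5.1 The noise term

This is the classical two-point argument. Let $d=1$ and
$$n=1+\Big\lfloor\tfrac12\big(\ell\sigma^2/(\bar\mu\Delta)^2\big)^{1/3}\Big\rfloor.$$
Take $F_t(x)=\bar\mu(x-\bar x_t)$ with $\bar x_t=\pm\Delta(t-T+n)_+$, and independent $\mathcal N(0,\sigma^2/4)$ noise. By Lemma 5 both instances are admissible, with $V_t\le\bar\mu\Delta$. The noise is light-tailed.

The Kullback–Leibler divergence between the two transcripts is at most $8\bar\mu^2\Delta^2(n-1)^3/\sigma^2\le\ell$. If $\sigma=0$, the transcripts coincide.

The Bretagnolle–Huber inequality states that $P(A)+Q(A^c)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$. Apply it to $A=\{x_T\le0\}$. For one of the two signs, with probability at least $e^{-\ell}/4$,
$$|x_T-\bar x_T|^2\ge n^2\Delta^2\gtrsim\Delta^2+(\ell\Delta\sigma^2/\bar\mu^2)^{2/3}. \tag{16}$$

### 5.2 The trade-off between the two drifts

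Put $\lambda'=\min\{L,(\bar\mu V^2/\Delta^2)^{1/3}\}\in[\bar\mu,L]$. We prove a lower bound of order $\lambda'L\Delta^2/\bar\mu^2$.

The instance is a path, as in Nesterov's lower bound [Ne]. Its left part is anchored to the target, and its right part is tied to its own mean. The transition between them has width $2k$ and retreats one site per round. Moving obstructions also appear in [MBD] and, for time-varying networks, in [KGGR]. Here the width $k$ controls the gradient drift.

Let $1\le k\le n$ be integers, let $m=8n$, and let $p_t=t+2k$ for $0\le t\le n$. With $[u]=\min\{1,\max\{0,u\}\}$, define for $1\le j\le m$
$$\omega_{t,j}=\Big[\frac{p_t-j}k\Big],\qquad v_{t,j}=\Big[\frac{j-p_t}k\Big],\qquad S_t=\sum_jv_{t,j}\ge4n,\qquad\Pi_t=\frac{v_tv_t^\top}{S_t}.$$
Note that $\omega_{t,j}+v_{t,j}\le1$ and $\|\Pi_t\|\le1$. Set
$$G_t(x)=\frac{k^2}2\sum_{j<m}\|x^{j+1}-x^j\|^2+\sum_jP_{(\omega_{t,j}+v_{t,j})I,\,1}(x^j)+P_{-\Pi_t,\sqrt m}(x)-\frac tn\sum_j\omega_{t,j}\langle\nu,x^j\rangle.$$
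By Lemma 7, $G_t$ is $Ck^2$-smooth.

**Strong convexity.** Let $\hat x=S_t^{-1}\sum_jv_{t,j}x^j$ and
$$\mathcal Q(x)=k^2\sum_{j<m}\|x^{j+1}-x^j\|^2+\sum_j\omega_{t,j}\|x^j\|^2+\sum_jv_{t,j}\|x^j-\hat x\|^2.$$
The last sum equals $\sum_jv_{t,j}\|x^j\|^2-\langle x,\Pi_tx\rangle$. So $G_t-\mathcal Q/2$ is convex by Lemma 7.

Since $\omega_{t,j}=1$ for $j\le t+k$, we have $\sum_{j\le t+k}\|x^j\|^2\le\mathcal Q$. For $i=0,\dots,3$, let $X_i$ be the norm of $x$ restricted to the indices $t+ik<j\le t+(i+1)k$. The triangle inequality over $k$ unit shifts gives $X_{i+1}\le X_i+\sqrt{\mathcal Q}$. Thus $X_i\le(i+1)\sqrt{\mathcal Q}$, and
$$\sum_{j\le t+4k}\|x^j\|^2\le30\mathcal Q.$$
Since $v_{t,j}=1$ for $j>t+3k$, we get $\sqrt k\|\hat x\|\le X_3+\sqrt{\mathcal Q}\le5\sqrt{\mathcal Q}$. Hence
$$\sum_{j>t+4k}\|x^j\|^2\le2\mathcal Q+2m\|\hat x\|^2\le(2+400n/k)\mathcal Q.$$
So $\|x\|^2\le432(n/k)\mathcal Q(x)$, and $G_t$ is $\frac k{432n}$-strongly convex.

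**Minimizer.** At $x=\frac tn\mathbf 1\otimes\nu$ we have $\|x^j\|\le1$ and $\|x\|\le\sqrt m$. By Lemma 7, block $j$ of the gradient there is
$$\tfrac tn\big[(\omega_{t,j}+v_{t,j})-v_{t,j}-\omega_{t,j}\big]\nu=0.$$
This point is therefore the minimizer. It moves by $\sqrt{8/n}$ per round.

**Gradient drift.** In one round, exactly $k$ entries of each of $\omega_t$ and $v_t$ change, each by $1/k$. Thus
$$\|\omega_{t+1}-\omega_t\|=\|v_{t+1}-v_t\|=k^{-1/2},\qquad S_t-S_{t+1}=1,$$
$$\|\Pi_{t+1}-\Pi_t\|\le\frac{2\sqrt{m/k}}{4n}+\frac m{(4n)^2}\lesssim(nk)^{-1/2}.$$
The gradient of the linear term changes by at most $k^{-1/2}+\sqrt m/n$. Lemma 7(3) now gives
$$\sup_x\|\nabla G_{t+1}(x)-\nabla G_t(x)\|\lesssim k^{-1/2}.$$

**Chain property.** Let $j>p_t+1$. Block $j$ of $\nabla G_t(x)$ is a linear combination of $x^{j-1},x^j,x^{j+1}$ and the blocks $x^i$ with $v_{t,i}>0$. All these indices exceed $p_t$. At $t=0$ the linear term vanishes, so every block of the gradient lies in the span of the blocks of $x$. Hence (14) holds. The hidden mass is $m-p_n\ge5n$.

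**Scaling.** Replace $G_t(x)$ by $432\bar\mu\frac nk\,s^2G_t(x/s)$, where $s=c_1\Delta\sqrt n$. The new functions are $\bar\mu$-strongly convex and $C\bar\mu nk$-smooth. They satisfy
$$\Delta_t\le\sqrt8c_1\Delta,\qquad V_t\le Cc_1\bar\mu\Delta(n/k)^{3/2},\qquad\mathsf M\ge5c_1^2n^2\Delta^2.$$
Choose
$$n=\big\lfloor c_2\sqrt{\lambda'L}/\bar\mu\big\rfloor,\qquad k=\lceil n\bar\mu/\lambda'\rceil.$$
If $n=0$, the desired bound is $O(\Delta^2)$ and follows from (16). Otherwise $1\le k\le n$, and
$$\bar\mu nk\le(c_2+c_2^2)L,\qquad\bar\mu\Delta(n/k)^{3/2}\le\bar\mu\Delta(\lambda'/\bar\mu)^{3/2}\le V.$$
For small absolute $c_1,c_2$, Lemma 5 makes this an admissible chain. By Lemma 6, with probability at least $\frac12$,
$$\|x_T-\bar x_T\|^2\gtrsim\lambda'L\Delta^2/\bar\mu^2. \tag{17}$$

### 5.3 Strong decision dependence

Suppose $\gamma\ge\mu/2$. We prove a lower bound of order $\mu L\Delta^2/\bar\mu^2$, using a field that is not a gradient.

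Let $k=\max\{1,\lfloor\frac12\sqrt{\kappa-1}\rfloor\}\asymp\sqrt\kappa$. On $\ell^2(\mathbb Z)$, let $(Su)_j=u_{j-1}$ and define
$$A=\mu I+\gamma\big[k^2(2I-S-S^{-1})-(2I-S^k-S^{-k})\big],\qquad M=A-\gamma S^k.$$
Since $\|u-S^ku\|\le k\|u-Su\|$, we have $A\succeq\mu I$. Also $A\preceq LI$: if $k=1$ then $A=\mu I$, and otherwise $4\gamma k^2\le L-\mu$. The term $S^k$ cancels in $M$, leaving
$$(Mu)_j=\bar\mu u_j+\gamma k^2(2u_j-u_{j-1}-u_{j+1})+\gamma(u_{j+k}-u_j). \tag{18}$$

Let $\tau>0$ solve
$$\bar\mu/\gamma=k^2(2\cosh\tau-2)+1-e^{-k\tau}.$$
The left side is at most $1$, so $k\tau\le1$. The right side then lies in $[k\tau/2,3k\tau]$. Thus $k\tau\asymp\bar\mu/\mu$, and
$$n:=\lceil1/\tau\rceil\asymp\sqrt{\mu L}/\bar\mu,\qquad1\le n\tau\le2.$$

Fix a $C^2$ function $\varphi$ that vanishes on $(-\infty,0]$ and equals $e^{-s}$ for $s\ge1$. Put $u_j=\varphi(\tau j)$. By the choice of $\tau$, we have $(Mu)_j=0$ for $j>n$. For all $j$, Taylor's theorem gives
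$$|(Mu)_j|\lesssim\bar\mu+\gamma k^2\tau^2+\gamma k\tau\lesssim\bar\mu.$$

For $m\ge3n$, let a subscript $m$ denote compression to the coordinates $1,\dots,m$. Let $b$ be the restriction of $Mu$ to these coordinates. It is supported on $\{1,\dots,n\}$, and $\|b\|\lesssim\bar\mu\sqrt n$.

We have $\langle x,M_mx\rangle\ge\bar\mu\|x\|^2$, and $u_j=0$ for $j\le0$. Therefore
$$\big\|M_m^{-1}b-u|_{[1,m]}\big\|\le\bar\mu^{-1}\|M\|\,\big\|u|_{(m,\infty)}\big\|\longrightarrow0\qquad(m\to\infty).$$
Also $\sum_{2n<j\le3n}u_j^2\ge e^{-12}n$. So $b\ne0$, and we can fix $m$ with $\sum_{j>2n}(M_m^{-1}b)_j^2\gtrsim n$.

On $(\mathbb R^N)^m$ define
$$f_{t,x}(y)=\tfrac12\langle y,A_my\rangle-\Big\langle\gamma(S^k)_mx+\frac{t\bar\mu\Delta}{\|b\|}\,b\otimes\nu,\ y\Big\rangle.$$
This family is admissible, with $V_t=\bar\mu\Delta\le V$ and hence $\Delta_t\le\Delta$. Its field is
$$F_t(x)=M_mx-\frac{t\bar\mu\Delta}{\|b\|}\,b\otimes\nu.$$
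By (18), it is a chain with $p_t=n+t$. Its hidden mass is
$$\frac{(n\bar\mu\Delta)^2}{\|b\|^2}\sum_{j>2n}(M_m^{-1}b)_j^2\gtrsim n^2\Delta^2.$$
By Lemma 6, with probability at least $\frac12$,
$$\|x_T-\bar x_T\|^2\gtrsim\mu L\Delta^2/\bar\mu^2. \tag{19}$$

### 5.4 Conclusion

We have $\lambda=\max\{\mu,\lambda'\}$. If $\gamma<\mu/2$, then $\lambda\le2\lambda'$, and (17) gives the first term of $\mathcal E_\ell$. If $\gamma\ge\mu/2$, the larger of (17) and (19) gives it. The second term comes from (16).

Each construction lasts $n\lesssim\sqrt{\mathcal E_\ell}/\Delta$ rounds, so $T\ge n$. Choosing the construction with the largest bound proves Theorem 2. ∎

## 6. Proof of Theorem 3

Put $R_t=\Delta(1-q^t)/(1-q)$, so that $R_0=0$ and $R_{t+1}=qR_t+\Delta$.

**Upper bound.** With $\eta=2/(L+\mu)$, the map $I-\eta\nabla f_{t,\bar x_t}$ is $\frac{L-\mu}{L+\mu}$-Lipschitz. The proximal map is nonexpansive, so
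$$\|x_{t+1}-\bar x_t\|\le\Big(\frac{L-\mu}{L+\mu}+\eta\gamma\Big)\|x_t-\bar x_t\|=q\|x_t-\bar x_t\|.$$
Starting from $x_0=\bar x_0$, induction gives $\|x_T-\bar x_T\|\le R_T$.

**Lower bound.** Let $m=T+1$, with standard basis $e_1,\dots,e_m$. Define unit vectors by
$$u_T=e_{T+1},\qquad u_t=\sqrt{1-q^2}\,e_{t+1}+qu_{t+1}\quad(t<T).$$
Each $u_t$ is supported on coordinates greater than $t$.

For $t<T$, let $J_t$ be the reflection across $(u_t-u_{t+1})^\perp$, and let $J_T=I$. For $t<T$, the map $J_t$ swaps $u_t$ with $u_{t+1}$ and fixes $e_1,\dots,e_t$. Put
$$M_t=\tfrac{L+\mu}2(I-qJ_t).$$
This symmetric matrix has eigenvalues in $\{\bar\mu,L+\gamma\}$. For $t<T$, the vector $M_tu_t$ is a multiple of $e_{t+1}$.

Set $\theta_0=0$ and $\theta_{t+1}=\theta_t+\Delta u_{t+1}$. By induction, the part of $\theta_t$ on coordinates greater than $t$ is $R_tu_t$. Hence $M_t\theta_t\in\operatorname{span}\{e_1,\dots,e_{t+1}\}$.

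It follows that $F_t(x)=M_t(x-\theta_t\otimes\nu)$ is a chain with $p_t=t$, minimizer drift $\Delta$, and hidden mass $R_T^2$. It is admissible by Lemma 5. Apply Lemma 6 and let $N\to\infty$. ∎
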